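# Sharp regularity conditions for long-range scattering on lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and asymptotic completeness of modified wave operators for discrete Schrödinger operators under conditions on at most two differences of the potential. The condition on second differences is summability over dyadic shells. The condition on first differences is square summability. On the square lattice in dimension $d\ge2$, both conditions are optimal among all dyadic majorants.

## 1. Introduction and results

Let $h$ be a smooth Hermitian matrix function on $\mathbb T^d$, $d\ge1$. On $\ell^2(\mathbb Z^d;\mathbb C^{d'})$, let $H_0=h(D)$ be the corresponding Fourier multiplier and let $H=H_0+V$. The *square lattice* is the scalar case $h(\xi)=-\sum_j\cos\xi_j$.

Call an energy $E$ *regular* if, whenever $E\in\sigma(h(\xi_0))$, there is near $\xi_0$ a smooth eigenvalue $p(\xi)$ of $h(\xi)$ with smooth eigenprojection, $p(\xi_0)=E$ and $\nabla p(\xi_0)\ne0$. The set $\Gamma$ of regular energies is open. For the square lattice, $\Gamma=\mathbb R\setminus\{-d,-d+2,\dots,d\}$.

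For a lattice function $Y$, let $\delta Y=(Y(\cdot+e_j)-Y)_{j\le d}$, let $\delta^iY$ be the array of differences of order $i$, and put
$$[Y]_k=\sup\{|Y(n)|:2^k\le|n|<2^{k+1}\}.$$

### Previous results

Nakamura [N] proved existence of modified wave operators on the square lattice when $|\delta^iV(n)|\le C_i\langle n\rangle^{-\mu-i}$ for some $\mu>0$ and **all** $i$. Tadano proved existence and completeness with Isozaki–Kitada modifiers, first for scalar $h$ [T1] and then for matrix $h$ at regular energies [T2]. In [T2], the potential is a scalar function in Nakamura's class plus a term $O(\langle n\rangle^{-1-\mu})$. These are the strongest multidimensional lattice results of this kind that I know.

On $\mathbb R^d$, two derivatives suffice; see Hörmander [H], Dereziński–Gérard [DG] and Ito–Skibsted [IS]. The conditions in [DG, Chapter 4] are
$$\int_1^\infty R^{i-1}\sup_{|x|\ge R}|\nabla^iV|\,dR<\infty\quad(i=1,2),$$
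and, for Dollard's modifier, $\int_1^\infty R^{1/2}\sup_{|x|\ge R}|\nabla V|\,dR<\infty$. All of these are $\ell^1$ conditions over dyadic shells. For less regular potentials, Yafaev [Y] found examples where completeness fails, and Denisov [D] replaced the phase correction by an evolution equation.

### New results

**Assumption (A).** $V=V_0+V_1+V_2$, where $V_0$ is Hermitian matrix valued, $V_1,V_2$ are real scalar functions tending to zero at infinity, and
$$\sum_k2^k[V_0]_k<\infty,\qquad \sum_k\big(2^{3k/2}[\delta V_1]_k\big)^2<\infty,\qquad \sum_k4^k[\delta^2V_2]_k<\infty .$$

**Theorem 1.** Under (A), there are measurable Hermitian matrix functions $\Phi_\pm(t,\xi)$, commuting with $h(\xi)$, such that
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-i\Phi_\pm(t,D)}E_\Gamma(H_0)$$
exist, are isometric on $\operatorname{Ran}E_\Gamma(H_0)$, and satisfy $HW_\pm=W_\pm H_0$. Moreover,
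$$\operatorname{Ran}W_\pm=E_\Gamma(H)\mathcal H_{c}(H)=E_\Gamma(H)\mathcal H_{ac}(H).$$

**Corollary 2.** On the square lattice, under (A):

1. $\operatorname{Ran}W_\pm=\mathcal H_c(H)=\mathcal H_{ac}(H)$.
2. Let $I$ be a Borel set and $\tilde\Phi$ any real measurable phase. If
$$\tilde W=\operatorname*{s-lim}e^{itH}e^{-i\tilde\Phi(t,D)}E_I(H_0)\qquad(t\to+\infty\text{ or }t\to-\infty)\tag{1.1}$$
exists, its range is $E_I(H)\mathcal H_{ac}(H)$. This applies in particular to the operators of [N].
3. If $V_2=0$, one may use Dollard's phase $th(\xi)+\int_0^tV_1(\lfloor s\nabla h(\xi)\rfloor)\,ds$, with integer parts taken coordinatewise.

**Theorem 3 (optimality).** Consider the square lattice with $d\ge2$, and let $\eta_k\ge0$. In each case below there is a real $V\to0$ satisfying the stated bounds for $i=0,1,2$, for which (1.1) fails to exist for **every** phase $\tilde\Phi$ and every $I$ with $E_I(H_0)\neq0$.

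* (a) If $\sum\eta_k^2=\infty$: $\ [\delta^iV]_k\le\eta_k2^{-k(1+i/2)}$.
* (b) If $\sum\eta_k=\infty$: $\ [\delta^iV]_k\le\eta_k2^{-ki}$, and also $\sum2^k[\delta V]_k<\infty$.

For example, on the square lattice with $d\ge2$ the exact thresholds are as follows.

| Class of potentials $V\to0$ | Modified wave operators exist for the whole class |
|---|---|
| $\delta V=O(\lvert n\rvert^{-3/2}(\log\lvert n\rvert)^{-a})$ | if and only if $a>1/2$ |
| $\delta^2V=O(\lvert n\rvert^{-2}(\log\lvert n\rvert)^{-a})$ | if and only if $a>1$ |

Assumption (A) contains the classes of [N, T1, T2]. Its part $V_0+V_2$ is the lattice analogue of the class in [DG]. The term $V_1$ goes beyond that analogue, which would give only $a>1$ in the first row. For instance, $|n|^{-1}(\log|n|)^{-a}\cos\sqrt{|n|}$ with $1/2<a\le1$ is an admissible $V_1$. It is not of the form $V_0+V_2$, because its second differences with step comparable to $\sqrt{|n|}$ have size $2^{-k}k^{-a}$ on the $k$th shell. No optimality is claimed for the condition on $V_0$, or for $d=1$.

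Regularization and reduction to time-decaying potentials follow ideas in [H, DG]. Section 4 uses Enss's incoming/outgoing idea [E]. The main new step is to estimate the interaction as a symmetric *form*, in (3.7). The error caused by $V_1$ is then quadratic in its size.

## 2. Two operator estimates

Norms of symbols and potentials are supremum norms. Constants in $\lesssim$ may depend on the order of differentiation, but not on $t$ or on scale parameters. Let $x$ be the position operator and $\mathcal D$ the domain of $|x|$. We write $\operatorname{Re}T=(T+T^*)/2$, as a form on $\mathcal D$ if $T$ is unbounded. For real $S$,
$$e^{iS(D)}xe^{-iS(D)}=x+\nabla S(D).$$

Let $a\in C^\infty(\mathbb T^d)$ and $f\in C_b^\infty(\mathbb R^d)$. Write $\check a(n-n')$ for the kernel of $a(D)$. The operator
$$\mathcal R(a,f)=i[a(D),f(x)]-\nabla a(D)\cdot\nabla f(x)$$
has kernel $-i\check a(n-n')\{f(n)-f(n')-(n-n')\cdot\nabla f(n')\}$, which equals
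$$i\sum_{j,k}(\partial_j\partial_ka)^\vee(n-n')\int_0^1(1-s)\,\partial_j\partial_kf(n'+s(n-n'))\,ds.\tag{2.1}$$
For real $a,f$, taking $\operatorname{Re}$ replaces $\nabla f(n')$ by $\frac12(\nabla f(n)+\nabla f(n'))$. The trapezoidal rule and Schur's test give the first of the following bounds. The second, for lattice functions $Y$, follows directly from Schur's test:
$$\|\operatorname{Re}\mathcal R(a,f)\|\le C_a\|\nabla^3f\|,\qquad\|[a(D),Y]\|\le C_a\|\delta Y\|.\tag{2.2}$$

**Lemma 4.** Let $L\ge1$ and suppose $\|\nabla^kf\|\lesssim\lambda L^{2-k}$ for $k\ge2$.

* (a) If $\|\nabla^ka\|\lesssim\lambda'L^{k-2}$ for $k\ge2$, then $\|\mathcal R(a,f)\|\lesssim\lambda\lambda'$.
* (b) If $\|\nabla f\|\lesssim\lambda L$, then $\|\mathcal R(a,f)\|\lesssim\lambda\|\nabla^2a\|$ for every $a$.

*Proof.* (a) Each term of (2.1) has the form $\check c(n-n')b(n,n')$, with $\|\nabla^kc\|\lesssim\lambda'L^k$ and $\|\nabla^kb\|\lesssim\lambda L^{-k}$. It is unchanged if we replace $c,b$ by
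$$c_1=(1-L^{-2}\Delta)^dc,\qquad b_1=(1+|n-n'|^2/L^2)^{-d}b.$$
Let $Q_z=L(z+[0,1)^d)$ for $z\in\mathbb Z^d$. Multiply $b_1$ by a smooth cutoff at scale $L$ that equals one on $Q_z\times Q_{z'}$. The product has a Fourier transform of $L^1$ norm $\lesssim\lambda\langle z-z'\rangle^{-2d}$. Multiplying a kernel by $e^{i(q\cdot n+q'\cdot n')}$ preserves the operator norm. Hence the $(z,z')$ block has norm $\lesssim\lambda\|c_1\|\langle z-z'\rangle^{-2d}$. Schur's test for the blocks proves (a).

(b) Put $\check a_M(n)=\kappa(n/M)\check a(n)$, where $\kappa\in C_0^\infty$ equals one near zero. Then $a_M$ is the convolution of $a$, at scale $1/M$, with a Schwartz function of integral one and vanishing higher moments. Thus
$$\|\nabla^k(a-a_M)\|\lesssim M^{k-2}\|\nabla^2a\|\ \ (k=0,1),\qquad\|\nabla^ka_M\|\lesssim M^{k-2}\|\nabla^2a\|\ \ (k\ge2).$$
Part (a) handles $a_L$. Also $\|\nabla(a-a_L)\|\|\nabla f\|\lesssim\lambda\|\nabla^2a\|$.

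It remains to bound $[(a-a_L)(D),f]$. The kernel of $c=a_{2M}-a_M$ is supported in $|n-n'|\lesssim M$. Decompose into cubes of side $M$ and subtract a constant from $f$ in each block. This gives
$$\|[c(D),f]\|\lesssim M\|\nabla f\|\|c\|\lesssim\lambda(L/M)\|\nabla^2a\|.$$
Now sum over $M=L,2L,4L,\dots$ ∎

For real $S\in C^\infty(\mathbb T^d)$ and real $f\in C_b^\infty(\mathbb R^d)$, define
$$f^{[\theta]}=e^{iS(D)/\theta}f(\theta x)e^{-iS(D)/\theta}\quad(0<\theta\le1),\qquad f^{[0]}=f(\nabla S(D)).$$

**Lemma 5.** On $\mathcal D$,
$$f^{[\theta]}-f^{[0]}=\int_0^\theta\Big\{(\nabla f)^{[s]}\cdot x-s^{-2}e^{iS(D)/s}\,\mathcal R(S,f(s\,\cdot))^*\,e^{-iS(D)/s}\Big\}ds.\tag{2.3}$$
If $L\ge1$, $\|\nabla^kS\|\lesssim L^k$ for $k\ge2$, and $\|\nabla^kf\|\lesssim\lambda L^{1-k}$ for $k\ge1$, then
$$\|(f^{[\theta]}-f^{[0]})u\|\lesssim\lambda(\|xu\|+L\|u\|).\tag{2.4}$$

*Proof.* The integrand is $\partial_sf^{[s]}$. This follows by differentiation from
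$$i[S(D),f(sx)]=s(\nabla f)(sx)\cdot\nabla S(D)+\mathcal R(S,f(s\,\cdot))^*$$
and $e^{iS(D)/s}(x-\nabla S(D)/s)e^{-iS(D)/s}=x$.

Next we check that $f^{[s]}\to f^{[0]}$ strongly as $s\to0$. For $f(y)=e^{iq\cdot y}$ this is clear, since $f^{[s]}$ sends $\hat u(\xi)$ to $e^{i(S(\xi)-S(\xi-sq))/s}\hat u(\xi-sq)$. Fourier inversion gives it for $f\in C_0^\infty$. In general, choose $\kappa\in C_0^\infty$ equal to one on the range of $\nabla S$, and write $f^{[s]}=(f\kappa)^{[s]}+f^{[s]}(1-\kappa^{[s]})$. This proves (2.3).

Under the additional hypotheses, Lemma 4(a) gives $\|\mathcal R(S,f(s\,\cdot))\|\lesssim s^2\lambda L$, and (2.4) follows. ∎

## 3. Time-decaying potentials

Let $p\in C^\infty(\mathbb T^d;\mathbb R)$ and $v=\nabla p$. Let $\varepsilon(t)>0$ be continuous, with
$$t^{1/8}\varepsilon(t)\text{ nondecreasing},\qquad\int_1^\infty\varepsilon(t)^2\,\frac{dt}t<\infty.\tag{3.1}$$
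Put $m(t)=\varepsilon(t)\sqrt t$. Then $\varepsilon\to0$, $m$ increases to infinity, $1/m\lesssim\varepsilon^2$, and
$$\int_1^t\varepsilon(s)^is^{\gamma-1}ds\lesssim\varepsilon(t)^it^\gamma\qquad(i=1,2,\ \gamma\ge1/2).\tag{3.2}$$

For $t\ge t_0$, let $f_t,g_t\in C_b^\infty(\mathbb R^d;\mathbb R)$ depend piecewise continuously on $t$. Suppose that $\|f_t\|+\|g_t\|\to0$ and
$$\|\nabla f_t\|\lesssim\frac{\varepsilon^2}t,\qquad\|\nabla^kf_t\|\lesssim\varepsilon^2t^{-1-k/2}\ (k\ge2),\qquad\|\nabla^kg_t\|\lesssim t^{-2}m^{2-k}\ (k\ge1).\tag{3.3}$$
We take $t_0$ large, so in particular $m\ge1$. Let $U(t,s)$ be the propagator of $p(D)+f_t(x)+g_t(x)$, and let $U(t)=U(t,t_0)$. It preserves $\mathcal D$, because its generator is bounded on $\mathcal D$.

**Proposition 6.** There is a real phase $\Phi(t,\xi)$, smooth in $\xi$, with $\partial_t\Phi\to p$ and $\nabla\Phi/t\to v$ uniformly, such that
$$\Omega=\operatorname*{s-lim}_{t\to\infty}U(t)^*e^{-i\Phi(t,D)}$$
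exists and is unitary.

*Proof.* We often suppress $t$ and $D$.

**Step 1: the phase.** Solve
$$\partial_tS=p+f_t(\nabla S),\qquad S(t_0)=t_0p$$
locally in time by characteristics. Put $\Psi=S-tp$, $b=(\nabla f_t)(\nabla S)$ and $\mathcal L=\partial_t-b\cdot\nabla$. For $|\alpha|\ge1$,
$$\mathcal L\partial^\alpha\Psi=t\,b\cdot\nabla\partial^\alpha p+\sum c_{\alpha_1\dots\alpha_r}(\nabla^rf_t)(\nabla S)[\partial^{\alpha_1}\nabla S,\dots,\partial^{\alpha_r}\nabla S].$$
The sum is over $r\ge2$ and nonzero $\alpha_i$ with sum $\alpha$.

While $\|\nabla^2\Psi\|\le t$, the right side for $|\alpha|=1,2$ is $O(\varepsilon^2)$. By (3.2), $\|\nabla\Psi\|+\|\nabla^2\Psi\|\le C\varepsilon^2t$, with $C$ independent of $t_0$. For large $t_0$ this improves the assumed bound. Hence $\|\nabla b\|\lesssim\varepsilon^2/t$, the characteristic flow $\dot\xi=-b$ remains a diffeomorphism of $\mathbb T^d$, and the solution is global.

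For $|\alpha|=k\ge3$, induction bounds the right side by $C\varepsilon^2t^{-1}\|\nabla^k\Psi\|+C\varepsilon^2t^{k/2-1}$. Using Gronwall's inequality, we obtain
$$\|\nabla\Psi\|\lesssim\varepsilon^2t,\qquad\|\nabla^k\Psi\|\lesssim\varepsilon^2t^{k/2}\ (k\ge2),\qquad\|b\|+\|\nabla b\|\lesssim\varepsilon^2/t.\tag{3.4}$$

Next solve $\mathcal L\Theta=g_t(\nabla S)$ with $\Theta(t_0)=0$. Then
$$|\mathcal L\nabla\Theta|\lesssim\varepsilon^2t^{-1}|\nabla\Theta|+\varepsilon t^{-1/2},$$
so $\|\nabla\Theta\|\lesssim m$. The phase $\Phi=S+\Theta$ has the two stated limits.

**Step 2: a moment estimate.** Let $J=x-\nabla S(t,D)$. Its Heisenberg derivative is
$$\partial_tJ_j+i[p+f+g,J_j]=\nabla\partial_jS\cdot\{\nabla f(x)-(\nabla f)(\nabla S)+\nabla g(x)\}+\mathcal R(\partial_jS,f)+\mathcal R(\partial_jS,g).$$
Apply (2.4) to $\nabla f$, with $L=\sqrt t$ and $\theta=1$, and conjugate by $e^{iS}$. This gives
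$$\|\{\nabla f(x)-(\nabla f)(\nabla S)\}u\|\lesssim\varepsilon^2t^{-2}(\|Ju\|+\sqrt t\,\|u\|).$$
We have $\|\nabla^2S\|\lesssim t$ and $\|\nabla g\|\lesssim\varepsilon t^{-3/2}$. Lemma 4(a) with $L=\sqrt t$ and Lemma 4(b) with $L=m$ give
$$\|\mathcal R(\partial_jS,f)\|\lesssim\varepsilon^2t^{-1/2},\qquad\|\mathcal R(\partial_jS,g)\|\lesssim t^{-2}(t+\varepsilon^2t^{3/2})\lesssim\varepsilon t^{-1/2}.$$
So the Heisenberg derivative, applied to $u$, has norm $\lesssim\varepsilon^2t^{-1}\|Ju\|+\varepsilon t^{-1/2}\|u\|$.

Define
$$\mathcal U(t,s)=e^{i\Phi(t)}U(t,s)e^{-i\Phi(s)},\qquad\|w\|_t=\|w\|+\|xw\|/m(t).$$
Gronwall's inequality, (3.2) and $\|\nabla\Theta\|\lesssim m$ yield
$$\|\mathcal U(t,s)\phi\|_t\lesssim\|\phi\|+\|x\phi\|\qquad(t\ge s\ge t_0).\tag{3.5}$$

**Step 3: the form estimate.** In the notation of Lemma 5, the generator of $\mathcal U$ is
$$B=e^{i\Theta}\big(f^{[1]}-f^{[0]}+g^{[1]}-g^{[0]}\big)e^{-i\Theta}-b\cdot\nabla\Theta.$$
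Put $B_0=\operatorname{Re}(b(D)\cdot x)$. Since $e^{i\Theta}B_0e^{-i\Theta}=B_0+b\cdot\nabla\Theta$,
$$B=B_0+Q,\qquad Q=e^{i\Theta}\big\{(f^{[1]}-f^{[0]}-B_0)+(g^{[1]}-g^{[0]})\big\}e^{-i\Theta}.\tag{3.6}$$
We claim that
$$|\langle u,Qw\rangle|\lesssim\frac{\varepsilon^2}t\,\|u\|_t\|w\|_t\qquad(u,w\in\mathcal D).\tag{3.7}$$
The operators $e^{\pm i\Theta}$ are uniformly bounded for $\|\cdot\|_t$, so we may omit them. We apply $\operatorname{Re}$ to (2.3), whose left side is self-adjoint. For a tuple $M$ of bounded self-adjoint operators,
$$|\langle u,\operatorname{Re}(M\cdot x)w\rangle|\le\|Mu\|\|xw\|+\|xu\|\|Mw\|.$$

For the $f$ term, take $M=(\nabla f)^{[s]}-(\nabla f)^{[0]}$. By (2.4), $\|Mu\|\lesssim\varepsilon^2t^{-3/2}\|u\|_t$, so this contributes $\varepsilon^3/t$ to the constant in (3.7). By Lemma 4(a), the remainder satisfies $s^{-2}\|\mathcal R(S,f(s\,\cdot))\|\lesssim\varepsilon^2/t$.

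For the $g$ term, take $M=(\nabla g)^{[s]}$. It contributes $m\|\nabla g\|\lesssim\varepsilon^2/t$. In the remainder, split $S=tp+\Psi$. By (2.2), and by Lemma 4(b) with $L=m/s$,
$$s^{-2}\|\operatorname{Re}\mathcal R(S,g(s\,\cdot))\|\lesssim t\|\nabla^3g\|+t^{-2}\|\nabla^2\Psi\|\lesssim\frac1{tm}+\frac{\varepsilon^2}t\lesssim\frac{\varepsilon^2}t.$$
This proves (3.7).

**Step 4: existence.** Let $\phi\in\mathcal D$. We have $B_0=b\cdot x+\frac i2\operatorname{div}b$, so $\|B_0\phi\|\le C_\phi\varepsilon^2/t$. Together with (3.5) and (3.7), this gives $|\partial_t\langle\phi,\mathcal U(t,s)\phi\rangle|\le C_\phi\varepsilon^2/t$. Therefore
$$\|\mathcal U(t,s)\phi-\phi\|^2=2\operatorname{Re}\langle\phi,\phi-\mathcal U(t,s)\phi\rangle\le C_\phi\int_s^\infty\varepsilon(\tau)^2\frac{d\tau}\tau.$$
This is the Cauchy criterion for $U(t)^*e^{-i\Phi(t)}\phi$. Thus $\Omega$ exists and is an isometry.

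**Step 5: unitarity.** Let $u\in\mathcal D$ and $w_t=e^{i\Phi(t)}U(t)u$. By Step 4, $w_t\rightharpoonup\Omega^*u$. Put $\Lambda=(1+|x|^2/R^2)^{-1}$ for $R\ge1$. Then
$$[b_j,\Lambda]=iR^{-2}\Lambda(x\cdot\nabla b_j+\nabla b_j\cdot x)\Lambda.$$
Since $\|\Lambda x_j\|\le R$ and $\|x_k\Lambda x_j\|\le R^2$, it follows that $\|[B_0,\Lambda]\|\lesssim\|\nabla b\|$, uniformly in $R$. Also $\|\Lambda w\|_t\le\|w\|_t$. So (3.4)–(3.7) give
$$|\partial_t\langle w_t,\Lambda w_t\rangle|\le C_u\varepsilon^2/t,$$
uniformly in $R$. As $\Lambda$ is compact and $0\le\Lambda\le1$,
$$\|\Omega^*u\|^2\ge\lim_{t\to\infty}\langle w_t,\Lambda w_t\rangle\ge\langle w_s,\Lambda w_s\rangle-C_u\int_s^\infty\varepsilon^2\frac{dt}t.$$
Let $R\to\infty$ and then $s\to\infty$. We get $\|\Omega^*u\|\ge\|u\|$, so $\Omega$ is unitary. ∎

## 4. Reduction to time-decaying potentials

For $\omega\in\mathbb R^d\setminus\{0\}$, an *$\omega$-model* of $V$ is a family $Y_t$, $t\ge t_0$, of real scalar lattice functions, bounded and piecewise continuous in $\ell^\infty$, such that
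$$\int_{t_0}^\infty\Big(\|\delta Y_t\|+\sup_{\omega\cdot n\ge t/2}|V(n)-Y_t(n)|\Big)dt<\infty.$$

**Lemma 7.** Under (A), for every $\omega\neq0$ there is an $\omega$-model $Y_t=(f_t+g_t)|_{\mathbb Z^d}$ with $f_t,g_t$ as in Section 3.

*Proof.* If $d=1$, first replace $V_i(n)$ by $V_i(|n|\operatorname{sgn}\omega)$ for $i=1,2$. This changes nothing where $\omega n>0$.

Summing outward along coordinate rays gives $[\delta V_2]_k\lesssim\sum_{l\ge k-1}2^l[\delta^2V_2]_l$ for $k\geq1$. Hence $\sum2^k[\delta V_2]_k<\infty$. Put $c=1/(2|\omega|)$ and
$$s_k=\sup_{|n|\ge c2^{k-3}}\Big\{2^{3k/2}|\delta V_1|+\big(2^k|\delta V_2|+4^k|\delta^2V_2|\big)^{1/2}\Big\}.$$
By Young's inequality, $(s_k)\in\ell^2$, and
$$\varepsilon(t)=\sum_{k\ge0}(s_k+2^{-k})\min(2^{-k}t,\,2^k/t)^{1/8}$$
satisfies (3.1).

Choose a smooth $\kappa$ equal to zero for $|y|\le c/2$ and to one for $|y|\ge c$. With $n_t=\lceil ct\rceil e_1$, put
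$$V_{i,t}(n)=V_i(n_t)+\kappa(n/t)\big(V_i(n)-V_i(n_t)\big).$$
This equals $V_i$ on $\omega\cdot n\ge t/2$ and tends uniformly to zero. On the annulus $ct/4\le|n|\le2ct$ we have $|V_i-V_i(n_t)|\lesssim t\sup_{|n|\ge ct/8}|\delta V_i|$. To see this, join $n$ to $n_t$ by a lattice path, using evenness if $d=1$. Consequently
$$\|\delta V_{1,t}\|\lesssim\varepsilon t^{-3/2},\qquad\|\delta V_{2,t}\|\lesssim\varepsilon^2t^{-1},\qquad\|\delta^2V_{2,t}\|\lesssim\varepsilon^2t^{-2}.$$

Let $Q_0=[-\frac12,\frac12)^d$. Let $\varrho_L$ be an even, nonnegative, compactly supported smooth mollifier at scale $L\ge1$. Define
$$\mathcal M_LY=\Big(\sum_nY(n)1_{n+Q_0}\Big)*1_{Q_0}*1_{Q_0}*\varrho_L.$$
A derivative falling on a factor $1_{Q_0}$ produces an averaged difference. Also, $\mathcal M_LY(n)$ is an average of $Y(n+y)$ with even weights supported in $|y|\lesssim L$. Hence, for $i=1,2$ and $k\ge i$,
$$\|\nabla^k\mathcal M_LY\|\lesssim L^{i-k}\|\delta^iY\|,\qquad\|\mathcal M_LY-Y\|_{\ell^\infty}\lesssim L^i\|\delta^iY\|.$$
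Take $f_t=\mathcal M_{\sqrt t}V_{2,t}$ and $g_t=\mathcal M_{m(t)}V_{1,t}$. They satisfy (3.3), and both approximation errors are $O(\varepsilon^2/t)$. Finally, $\sup_{|n|\ge ct}|V_0|$ is integrable in $t$. ∎

A *chart* consists of an open set $O\subset\mathbb T^d$, a real $p\in C^\infty(\mathbb T^d)$, and a basis $\omega_1,\dots,\omega_d$ of $\mathbb R^d$, with the following properties on $O$:

* $p(\xi)$ is an eigenvalue of $h(\xi)$, with smooth eigenprojection $P(\xi)$;
* $\omega_j\cdot v(\xi)\ge3$ for all $j$, where $v=\nabla p$.

Every eigenvalue $E\in\Gamma$ of $h(\xi_0)$ belongs to a chart around $\xi_0$.

Fix a chart, put $\omega=d^{-1}\sum\omega_j$, and let $\chi\in C_0^\infty(O;[0,1])$. Choose $F$ rising from $0$ to $1$, with $F'=\varphi^2$ for a real $\varphi\in C_0^\infty((1,2))$. Set
$$A=(\chi P)(D),\qquad G(t)=A\,F(\omega\cdot x/t)\,A,\qquad\psi_t=e^{-itH}\psi.$$

**Proposition 8.** Suppose that $V$ is bounded and has a model for every nonzero vector. Let $Y_t$ be an $\omega$-model, and let $U(t)$ be the propagator of $H_t=p(D)+Y_t$, acting componentwise.

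1. The operators $e^{itH}G(t)U(t)$, $U(t)^*G(t)e^{-itH}$ and $e^{itH}G(t)e^{-itH}$ converge strongly as $t\to\infty$.
2. If $t_n\to\infty$ and $\psi_{t_n}\rightharpoonup0$, then $(A^2-G(t_n))\psi_{t_n}\to0$.

*Proof.* (1) We have $H_0A=p(D)A$, and the kernel of $A$ decays rapidly. Hence
$$\|(H-H_t)G(t)\|\le\sup_{\omega\cdot n\ge t/2}|V-Y_t|+Ct^{-2},\qquad\|[Y_t,G(t)]\|\lesssim\|\delta Y_t\|.$$
Choose a smooth $\tilde v\ge3$ on $\mathbb T^d$ equal to $\omega\cdot v$ on $\operatorname{supp}\chi$, and put $\varphi_t=\varphi(\omega\cdot x/t)$. By (2.1) and (2.2),
$$\dot G+i[p(D),G]=\mathcal K(t)+O(t^{-2}),\qquad\mathcal K(t)=t^{-1}A\varphi_t\big(\tilde v(D)-\omega\cdot x/t\big)\varphi_tA\ge0.$$
Thus there is an integrable function $e(t)$ such that, for all $H',H''\in\{H,H_t\}$,
$$\|\dot G+i(H'G-GH'')-\mathcal K(t)\|\le e(t).\tag{4.1}$$
Taking $H'=H''$ shows that $\int\langle u_t,\mathcal Ku_t\rangle dt\lesssim\|u\|^2$ for either evolution. For orbits $u_t$ of $H'$ and $w_t$ of $H''$, the Cauchy–Schwarz inequality then gives
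$$\Big|\big[\langle u_t,G(t)w_t\rangle\big]_s^{s'}\Big|\lesssim\|u\|\Big\{\Big(\int_s^\infty\langle w_t,\mathcal Kw_t\rangle dt\Big)^{1/2}+\|w\|\int_s^\infty e\,dt\Big\}.$$
Taking the supremum over $\|u\|=1$ proves (1).

(2) Let $\|\psi\|=1$ and $\ell=\lim\langle\psi_t,G(t)\psi_t\rangle$. Put $G_j(r)=AF(-\omega_j\cdot x/r)A$. The computation leading to (4.1) also applies to $(-H,-p,-\omega_j)$. After enlarging $e$, we therefore have
$$\dot G+i[H,G]\ge-e,\qquad\dot G_j-i[H,G_j]\ge-e.$$
Write $e_R=\int_R^\infty e$, with $R$ large.

Integrate the first inequality along $r\mapsto\psi_{s+r-R}$ for $r\ge R$. Since $\|\dot G(r)\|\lesssim1/r$, we obtain
$$\langle\psi_s,G(R)\psi_s\rangle\le\ell+e_R.$$
Integrate the second along $r\mapsto\psi_{s-r+R}$ for $R\le r\le R+s$. This gives
$$\langle\psi_s,G_j(R)\psi_s\rangle\le\langle\psi,G_j(R+s)\psi\rangle+e_R,$$
and the first term on the right tends to zero as $s\to\infty$.

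The set $\Delta_R=\{n:\omega\cdot n<2R,\ \omega_j\cdot n>-2R\text{ for all }j\}$ is finite, and
$$A^2\le G(R)+\sum_jG_j(R)+A1_{\Delta_R}A.$$
Hence $\limsup_n\|A\psi_{t_n}\|^2\le\ell+(d+1)e_R$. Let $R\to\infty$ and use $0\le A^2-G(t)\le1$. ∎

By Wiener's theorem, every $\psi\in\mathcal H_c(H)$ admits a sequence $t_n$ as in (2).

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* We treat $t\to+\infty$. For the other limit, apply the result to $-H$ and $-H_0$.

The set $\Sigma=\{(\xi,E):E\in\Gamma\cap\sigma(h(\xi))\}$ is locally compact. The graph of $p$ over a chart is relatively open in the set of all eigenvalue pairs, since the multiplicity is locally constant. So $\Sigma$ has a countable, locally finite Borel partition into graphs of $p_\nu$ over sets $\Xi_\nu\Subset O_\nu$, where each $(O_\nu,p_\nu)$ belongs to a chart. The projections $\Pi_\nu=(1_{\Xi_\nu}P_\nu)(D)$ are mutually orthogonal and sum to $E_\Gamma(H_0)$.

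For each $\nu$ choose $\chi_\nu=1$ on $\Xi_\nu$. Lemma 7 and Propositions 6 and 8 provide $U_\nu,\Phi_\nu,\Omega_\nu,A_\nu,G_\nu$. Extend $\Phi_\nu$ by $tp_\nu$ to early times and set
$$\Phi_+=\sum_\nu\Phi_\nu1_{\Xi_\nu}P_\nu.$$

*Existence.* Let $\phi\in\operatorname{Ran}\Pi_\nu$, and drop the index $\nu$. The self-adjoint operators $\omega\cdot(x+\nabla\Phi(t,D))/t$ converge to $\omega\cdot v(D)$ on the common core $\mathcal D$. They therefore converge in the strong resolvent sense, so
$$e^{i\Phi}F(\omega\cdot x/t)e^{-i\Phi}\to F(\omega\cdot v(D))\quad\text{strongly}.$$
Since $A\phi=\phi=F(\omega\cdot v(D))\phi$, we get
$$e^{-i\Phi}\phi=G(t)e^{-i\Phi}\phi+o(1)=G(t)U(t)\Omega\phi+o(1).$$
By Proposition 8(1), $W_+\phi$ exists. By density, $W_+$ exists and is isometric on $\operatorname{Ran}E_\Gamma(H_0)$.

Intertwining follows from $\Phi_\nu(t+s)-\Phi_\nu(t)\to sp_\nu$. Since $\nabla p_\nu\ne0$ on $O_\nu$, the operator $H_0$ is absolutely continuous on $\Gamma$. Thus $\operatorname{Ran}W_+\subset E_\Gamma(H)\mathcal H_{ac}(H)$.

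*Completeness.* Let $\psi\in\mathcal H_c(H)$ satisfy $\psi=\kappa(H)\psi$ for some $\kappa\in C_c(\Gamma)$. Such vectors are dense in $E_\Gamma(H)\mathcal H_c(H)$. Choose $t_n\to\infty$ with $\psi_{t_n}\rightharpoonup0$.

The operator $\kappa(H)-\kappa(H_0)$ is compact, and $\Pi_\nu\kappa(H_0)=0$ for all but finitely many $\nu$. Summing over those finitely many indices and using Proposition 8(2),
$$\psi_{t_n}=\sum\Pi_\nu A_\nu^2\psi_{t_n}+o(1)=\sum\Pi_\nu G_\nu(t_n)\psi_{t_n}+o(1).$$
By Proposition 8(1) and the unitarity of $\Omega_\nu$, there are vectors $\phi_\nu$ with $G_\nu(t)\psi_t=e^{-i\Phi_\nu(t)}\phi_\nu+o(1)$. Hence $\psi=W_+\sum\Pi_\nu\phi_\nu$. Since $\operatorname{Ran}W_+$ is closed, the theorem follows. ∎

**Lemma 9.** On the square lattice, let $V\to0$ be real. If (1.1) exists, then $\operatorname{Ran}\tilde W\subset\mathcal H_c(H)$.

*Proof.* Let $\tau_y$ be translation by $y\in\mathbb Z^d$. Consider the vectors $\psi$ for which $e^{itH}\tau_ye^{-itH}\psi$ converges for every $y$, in the time direction of (1.1). They form a closed subspace that is invariant under $e^{isH}$, and so reduces $H$. It contains $\operatorname{Ran}\tilde W$, because $\tau_y$ is a Fourier multiplier.

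If this subspace is not contained in $\mathcal H_c(H)$, it contains some $u\ne0$ with $Hu=Eu$. Convergence of $e^{it(H-E)}\tau_yu$ forces $(H-E)\tau_yu=0$. Then $\|(H_0-E)u\|=\|V\tau_yu\|\to0$ as $y\to\infty$. This is impossible, since $H_0$ has no eigenvalues. ∎

*Proof of Corollary 2.* Part 1 holds because $\mathbb R\setminus\Gamma$ is finite.

For part 2, Lemma 9 and part 1 show that $e^{i\Phi_\pm}e^{-i\tilde\Phi}E_I(H_0)$ converges strongly. The limit is a multiplier $z(D)E_I(H_0)$ with $|z|=1$. Thus $\tilde W=W_\pm z(D)E_I(H_0)$, which has the stated range.

For part 3, if $V_2=0$ then $f_t=0$, so $\Phi_\nu=th+\int_{t_0}^tg_s(sv)\,ds$. For $\xi\in O_\nu$, the construction in Lemma 7 gives $g_s(sv)-V_1(\lfloor sv\rfloor)=O(\varepsilon(s)^2/s)$. So the difference between $\Phi_\pm$ and Dollard's phase converges almost everywhere. Dominated convergence finishes the proof. ∎

## 6. Proof of Theorem 3

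Here $p=-\sum\cos\xi_j$, $v=(\sin\xi_j)_j$ and $d\ge2$. We construct $V$ with the following property.

> **(∗)** For no nonzero $\psi\in\mathcal H_c(H)$ does $|\hat\psi_t|^2$ converge in $L^1(\mathbb T^d)$ as $t\to+\infty$.

Complex conjugation gives the same statement for $t\to-\infty$. This suffices. Indeed, if $\psi=\tilde W\phi$ with $0\ne\phi\in\operatorname{Ran}E_I(H_0)$, then $|\hat\psi_t|^2\to|\hat\phi|^2$ in $L^1$, and $\psi\in\mathcal H_c(H)$ by Lemma 9.

### 6.1 The potential

Put $T_k=2^k$. Let $s=2$ in case (a) and $s=1$ in case (b). We choose successively finite sets $\mathcal B_1,\mathcal B_2,\dots$ of positive integers, with numbers $a_k,N_k$ for $k\in\mathcal B_j$. Given the earlier sets, put
$$\mu_j=1+\sum_{i<j}\sum_{l\in\mathcal B_i}a_lT_l/N_l.$$
We require each $k\in\mathcal B_j$ to exceed all preceding indices by at least $10j$, and
$$\sqrt{T_k}\ge4^j\mu_j,\qquad0\le a_k\le4^{-j}\min(\eta_k,1),\qquad\sum_{k\in\mathcal B_j}a_k^s=1.$$
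This is possible because $\sum\min(\eta_k,1)^s$ diverges along some residue class modulo $10j$. Set
$$N_k=2^{-j}\sqrt{T_k}\ \text{ in case (a)},\qquad N_k=2^j\mu_j\ \text{ in case (b)}.$$
In both cases $2^j\mu_j\le N_k\le2^{-j}\sqrt{T_k}$ and $\sum_ka_k/N_k<\infty$.

Let $\vartheta(y)=y_1/|y|$. Choose $0\le\zeta\in C_0^\infty((5/4,7/4))$ with $\int\zeta(r)\,dr/r=1$. Define
$$V=\sum_kX_k,\qquad X_k(y)=a_kN_k^{-2}\,\zeta(|y|/T_k)\cos(N_k\vartheta(y)).$$
Then
$$\|\nabla^iX_k\|\lesssim a_kN_k^{-2}(N_k/T_k)^i\qquad(i\ge0).\tag{6.1}$$
This gives $V\to0$, $\sum2^k[\delta V]_k<\infty$, and the required bounds up to a constant independent of $(\eta_k)$. Rescaling $(\eta_k)$ at the outset removes that constant.

On $\{v\ne0\}$, put
$$\sigma=\vartheta\circ v,\qquad\gamma=\nabla\sigma\cdot(\nabla\vartheta)(v)=\sum_i\cos\xi_i\,\big((\partial_i\vartheta)(v)\big)^2.$$
The function $\gamma$ is real analytic on this connected set. It is not identically zero, because $d\ge2$. Hence $\gamma\ne0$ almost everywhere.

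### 6.2 Reduction to one shell at a time

Suppose (∗) fails for a unit vector $\psi$, with limit density $\rho_*$. Choose a chart $O\Subset\{v\ne0,\gamma\ne0\}$ and a cutoff $\chi$ with $\int\chi\rho_*>0$. Put
$$\beta=\chi\gamma,\qquad\rho_\infty=\chi^4\rho_*,\qquad c_*=\tfrac12\int\beta\gamma\rho_\infty>0.$$
Since $\nabla\sigma\ne0$ on $\operatorname{supp}\beta$, integration by parts gives
$$\Big|\int\beta z\,e^{iN\sigma}d\xi\Big|\lesssim|N|^{-1}\|z\|_{W^{1,1}}.\tag{6.2}$$

Let $K=3d+4|\omega|$. By (6.1), $Y_t=\sum_{KT_k\ge t}X_k$ is an $\omega$-model, and the same formula gives models for all other vectors. So Proposition 8 applies. Both $\|A\psi_t\|^2$ and $\langle\psi_t,G(t)\psi_t\rangle$ converge, and by part (2) their limits agree. Part (1) then gives $A^2\psi_t=U(t)u+o(1)$ for some $u$.

Put $I_k=[T_k/K,KT_k]$ and $Z_t=\sum_k1_{I_k}(t)X_k$. The intervals $I_k$ are eventually disjoint. The bounded function $Y_t-Z_t$ is supported in $|n|\ge Kt$. Nearest-neighbour hopping gives $\|e^{|x|}U(t)w\|\le e^{c_0t}\|e^{|x|}w\|$ with $c_0=\mathrm e\,d<K$. By Cook's method on finitely supported $w$, and by density, every orbit of $U$ is asymptotic to an orbit of $H_0+Z_t$.

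Fix $\tau>0$. By approximation, there are a solution $u_t$ of $i\dot u=(H_0+Z_t)u$, with finitely supported initial value and $\|u_t\|\le1$, and a smooth function $\rho$, such that $\rho_t=|\hat u_t|^2$ satisfies
$$\|\rho-\rho_\infty\|_1\le\tau,\qquad\|\rho_t-\rho\|_1\le\tau\quad\text{for all large }t.\tag{6.3}$$
Below, the constant in $O(\tau)$ is independent of $\tau$ and $j$. Other constants may depend on $\tau$. The symbol $o(1)$ refers to $j\to\infty$, uniformly in $k\in\mathcal B_j$. We shall prove
$$c_*=O(\tau)+o(1),\tag{6.4}$$
which contradicts $c_*>0$.

The density $\rho_t$ is constant between the intervals $I_k$. Let $J=x-tv(D)$ and
$$M_k=1+\sum_{l<k}a_lT_l/N_l,$$
where the sum runs over the chosen indices. The Heisenberg derivative of $J$ has norm $\lesssim t\|\delta Z_t\|$. Also $\|\nabla\rho_t\|_1\le2\|Ju_t\|$. Therefore
$$\|\rho_{T_k/K}\|_{W^{1,1}}\lesssim M_k,\qquad\sup_{t\in I_k}\|Ju_t\|\lesssim M_k+a_kT_k/N_k=o(1)\,T_k/N_k.\tag{6.5}$$
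The last equality uses $a_l\le4^{-j}$, the geometric growth of $T_l/N_l$ within $\mathcal B_j$, and $\mu_jN_k\le4^{-j}T_k$.

### 6.3 The effect of one shell

Fix $k\in\mathcal B_j$ and drop this index from $a,N,T,X,I$. Let $q\in C^\infty(\mathbb T^d)$ satisfy
$$\nabla q=-N\beta z\sin(N\sigma)\nabla\sigma+O(rN),\qquad\|\nabla^2q\|\lesssim wN^2,$$
where $z$ is a function and $r,w$ are numbers with $\|z\|+r\lesssim w$. We claim that
$$\int q\,(\rho_{KT}-\rho_{T/K})=-a\int\beta\gamma z\sin^2(N\sigma)\,\rho+a\big\{\|z\|O(\tau)+O(r)+o(1)w\big\}.\tag{6.6}$$

On $I$, the derivative of $\int q\rho_t$ is $-\langle u_t,i[q(D),X]u_t\rangle$. Lemma 4(b), with $L=T/N$, gives $\|\mathcal R(q,X)\|\lesssim awN^2T^{-2}$. Estimate (2.4), with $S=tp$ and $L=\sqrt T$, gives
$$\|\{\nabla X(x)-(\nabla X)(tv(D))\}u_t\|\lesssim aT^{-2}(\|Ju_t\|+\sqrt T).$$
By (6.5) and $N\le2^{-j}\sqrt T$, it follows that
$$\frac d{dt}\int q\rho_t=-\int\nabla q\cdot(\nabla X)(tv)\,\rho_t+o(1)\frac{aw}T.$$
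By the homogeneity of $\vartheta$,
$$(\nabla X)(tv)=-\frac a{Nt}\,\zeta(t|v|/T)\sin(N\sigma)(\nabla\vartheta)(v)+O\Big(\frac a{N^2T}\Big).$$
Insert this, replace $\rho_t$ by $\rho$ in the main term using (6.3), and integrate over $I$. The choice of $K$ ensures that $\int_I\zeta(t|v|/T)\,dt/t=1$ on $O$. This proves (6.6).

### 6.4 Case (b)

Here $N_k=N$ is constant on $\mathcal B_j$. Take $q=\beta\cos(N\sigma)$, $z=w=1$ and $r=1/N$. Sum (6.6) over $\mathcal B_j$. The left side telescopes and is $O(\tau)$ by (6.3). By (6.2) and $\sum a_k=1$, the right side is $-c_*+O(\tau)+o(1)$. This is (6.4).

### 6.5 Case (a)

We use bounded Riesz products of Salem–Zygmund type. All sums and products are now over indices in $\mathcal B_j$. Put
$$q_k=\prod_{l\le k}\big(1+ia_l\beta\cos(N_l\sigma)\big),$$
and let $q_k^-$ be the product over $l<k$. Every subproduct has modulus at most $\exp(\|\beta\|^2/2)$, since $\sum a_l^2=1$.

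Set $r_k=M_k/N_k$. Since $T_l/N_l=4^jN_l$,
$$r_k=\frac{\mu_j}{N_k}+4^j\sum_{l<k}a_l2^{(l-k)/2}.$$
The indices are at least $10j$ apart, so Young's inequality gives $(\sum r_k^2)^{1/2}\lesssim2^{-j}$. In particular,
$$r_k=o(1),\qquad\sum a_kr_k=o(1).\tag{6.7}$$

We have $\sum_{l<k}a_lN_l\le\min(M_k,N_k)$. Hence $\|\nabla q_k^-\|\lesssim M_k$ and $\|\nabla^2q_k^-\|\lesssim M_kN_k$. So (6.6) applies with
$$q=q_k,\qquad z=ia_kq_k^-,\qquad r=r_k,\qquad w=a_k+r_k.$$

Since $q_k-q_k^-=ia_k\beta q_k^-\cos(N_k\sigma)$, estimates (6.2) and (6.5) give
$$\int(q_k-q_k^-)\,\rho_{T_k/K}=O(a_kr_k).\tag{6.8}$$
The same bound holds with $\rho$ or $\beta\gamma\rho$ in place of $\rho_{T_k/K}$. Summing these bounds and using (6.7),
$$\int(q_k-1)\rho=o(1),\qquad\int(q_k^--1)\beta\gamma\rho=o(1).\tag{6.9}$$
Write $\sin^2(N_k\sigma)=\frac12-\frac12\cos(2N_k\sigma)$. Then (6.2), (6.3) and (6.9) give
$$\int\beta\gamma q_k^-\sin^2(N_k\sigma)\,\rho=c_*+O(\tau)+o(1).$$

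Let $k_0$ and $k_1$ be the first and last elements of $\mathcal B_j$. Add (6.6) and (6.8) over $\mathcal B_j$. The left sides telescope, and $\sum a_k^2=1$, so
$$\int q_{k_1}\rho_{KT_{k_1}}-\int\rho_{T_{k_0}/K}=-ic_*+O(\tau)+o(1).$$
By (6.3) and (6.9), the left side is $O(\tau)+o(1)$. This proves (6.4), and with it (∗) and Theorem 3. ∎
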